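\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,mathtools}

\title{\textbf{\textsc{A short proof of the Darling-Kac theorem\\ for Ornstein-Uhlenbeck type processes}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\dd}{{\mathrm d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\maketitle

\begin{abstract}
Consider the Ornstein-Uhlenbeck transform of a positive self-similar Markov process whose L\'evy process $\xi$ drifts to $\infty$ and is not integrable. Bertoin \cite{Ber} proved that its occupation integrals, under a regularly varying normalization, have a non-degenerate limit law exactly when $\xi$ has one under the inverse normalization. The two limits are then Mittag-Leffler and stable. We give a short proof of this theorem, in which the only ergodic input is Birkhoff's theorem for the shift of an i.i.d.\ sequence. It needs no theory of Markov processes, of flows with infinite invariant measure, or of domains of attraction. A separate argument, based on the time of a single jump, extends the result to every starting point.
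\end{abstract}

\section{Introduction}

Throughout, $(\xi_t)_{t\geq 0}$ is a L\'evy process on $\R$ with $\xi_t\to\infty$ a.s. Put $I(t)\coloneqq\int_0^t\exp(\xi_s)\dd s$ and let $\tau$ be the inverse function of $I$. Lamperti \cite{La} showed that $X(t)\coloneqq\exp(\xi_{\tau(t)})$ is a self-similar Markov process. Its Ornstein-Uhlenbeck transform started from $x>0$ is
$$U^x(t)\coloneqq x\e^{-t}X\big((\e^t-1)/x\big),\qquad t\geq 0.$$
The integral $\int_0^\infty\exp(-\xi_s)\dd s$ is a.s.\ finite for every L\'evy process drifting to $\infty$ (Theorem 1 in \cite{BY2}). We call its law $\mu$, and define a measure $\nu$ on $(0,\infty)$ by
\begin{equation}\label{e:nu}
\langle\nu,f\rangle\coloneqq\int_{(0,\infty)}v^{-1}f(1/v)\,\mu(\dd v).
\end{equation}

When $\xi_1\in L^1(\pr)$, this measure is finite and appears in the entrance law of Bertoin and Yor \cite{BY1}. We assume from now on that $\xi_1\notin L^1(\pr)$. Bertoin \cite{Ber} showed that $\nu$ is then an infinite invariant measure for the Ornstein-Uhlenbeck transform. His main result, Theorem 4.1 in \cite{Ber}, is a limit theorem of the type of Darling and Kac \cite{DK}. Given a regularly varying function $a$ of index $\alpha\in(0,1)$ with asymptotic inverse $b$, it says that the occupation integrals divided by $a(t)$ have a non-degenerate limit law if and only if $\xi_t/b(t)$ has one, and it identifies both limits. For subordinators, Caballero and Rivero (Proposition 2 in \cite{CabRiv}) had obtained such a result for the clock $\tau$.

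The proof in \cite{Ber}, which is the only one we know in the general case, has three stages. First, an auxiliary Markov process $\tilde V$ is shown to be mixing, from its convergence to equilibrium and a monotone class argument. Second, a time substitution due to Patie \cite{Patie} and the theory of Maruyama and Totoki \cite{Toto} produce an ergodic flow preserving an infinite measure, to which Hopf's ratio theorem is applied. (Bertoin notes that the ratio limit also follows from the first stage by a change of variables.) Third, the clock of the substitution is compared with $\xi$ and inverted, and the theory of stable limits is invoked.

Our purpose is to show that most of this can be dispensed with. The process $\tilde V$ is an explicit functional of the increments of a two-sided L\'evy process. Applying the ergodic theorem to these independent increments, as is customary for random recurrence equations (see e.g.\ \cite{Brandt}), removes the first stage. Of the second, we keep only the change of variables. The comparison and the inversion in the third stage are Bertoin's, but we carry them out for limits in the compact interval $[0,\infty]$. The two implications then become a single chain of equivalences, and an elementary functional equation identifies the limit. That equation also shows that the limit law of the occupation integrals cannot have an atom at $0$, a fact which the converse implication requires and which is left implicit in \cite{Ber}.

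Section 2 introduces $\tilde V$, Section 3 performs the change of variables, and Section 4 states and proves the theorem. Section 5 is a complement on fixed starting points and is not used in that proof.

\section{Background on a stationary exponential functional}

Let $\hat\xi$ be a copy of $-\xi$, independent of $\xi$, so that $\hat I\coloneqq\int_0^\infty\exp(\hat\xi_s)\dd s$ has law $\mu$. We extend $\xi$ to negative times by $\xi_{-t}\coloneqq\hat\xi_{t-}$ for $t>0$. The extended process has independent and stationary increments on the whole line. As in \cite{Ber}, set
\begin{equation}\label{e:V}
\tilde V(t)\coloneqq\int_{-\infty}^t\exp(\xi_s-\xi_t)\dd s=\exp(-\xi_t)\big(\hat I+I(t)\big),\qquad t\geq 0.
\end{equation}
This is the stationary generalized Ornstein-Uhlenbeck process of \cite{CPY,LinMa}. Since $\tilde V(t)$ is a fixed functional of $(\xi_{t+s}-\xi_t)_{s\leq 0}$, its law is $\mu$ for every $t$.

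We use Birkhoff's theorem for the shift of an i.i.d.\ sequence, which is ergodic (see e.g.\ Chapter 1 in \cite{Kre}). It reads as follows. Let $(Z_n)_{n\in\Z}$ be i.i.d.\ in some measurable space, let $F$ be measurable, and suppose that $W_n\coloneqq F(Z_n,Z_{n-1},\ldots)$ is integrable. Then $(W_0+\dots+W_{n-1})/n\to\E(W_0)$ a.s.

\begin{lemma}\label{L:lln}
For every Borel function $h\in L^1(\mu)$,
$$\lim_{t\to\infty}\frac1t\int_0^th(\tilde V(s))\dd s=\langle\mu,h\rangle\qquad\text{a.s.}$$
\end{lemma}

\begin{proof}
We may take $h\geq 0$. The paths $Z_n\coloneqq(\xi_{n+s}-\xi_n)_{0\leq s\leq 1}$ are i.i.d. By \eqref{e:V}, $W_n\coloneqq\int_n^{n+1}h(\tilde V(s))\dd s$ has the form $F(Z_n,Z_{n-1},\ldots)$, and its mean is $\langle\mu,h\rangle$. This gives the limit along integers, which suffices because the integral is monotone in $t$.
\end{proof}

\section{A change of variables and its consequences}

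The function
$$A(t)\coloneqq\int_0^t\frac{\dd s}{\tilde V(s)}=\ln\big(1+I(t)/\hat I\big)$$
is an increasing homeomorphism of $[0,\infty)$. Let $T$ be its inverse. The theorem of \cite{Ber} is stated, under the probability $\pr$, for the process
$$\tilde U(t)\coloneqq 1/\tilde V(T(t)),\qquad t\geq 0.$$
The equation $A(T(t))=t$ means that $T(t)=\tau(\hat I(\e^t-1))$. Hence $\tilde U(t)=\exp(\xi_{T(t)})/(\hat I\e^t)$ is just $U^x(t)$ with the random starting point $x=1/\hat I$. This is Patie's relation \cite{Patie}.

\begin{lemma}\label{L:two}
\begin{enumerate}
\item[(i)] The family $(A(t)-\xi_t)_{t\geq 0}$ is tight.
\item[(ii)] For every Borel function $f\in L^1(\nu)$,
$$\lim_{t\to\infty}\frac1{T(t)}\int_0^tf(\tilde U(s))\dd s=\langle\nu,f\rangle\qquad\text{a.s.}$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:V}, $A(t)-\xi_t=\ln\tilde V(t)-\ln\tilde V(0)$, and the laws of the two terms do not depend on $t$.

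(ii) Put $h(v)\coloneqq f(1/v)/v$. By \eqref{e:nu}, $h\in L^1(\mu)$ and $\langle\mu,h\rangle=\langle\nu,f\rangle$. The substitution $s=A(r)$ gives
\begin{equation}\label{e:cv}
\int_0^tf(\tilde U(s))\dd s=\int_0^{T(t)}h(\tilde V(r))\dd r,
\end{equation}
and Lemma \ref{L:lln} applies since $T(t)\to\infty$.
\end{proof}

\section{On the limit law of occupation integrals}

Let $a:(0,\infty)\to(0,\infty)$ be regularly varying at $\infty$ with index $\alpha\in(0,1)$. Let $b$ be an asymptotic inverse of $a$, that is, a positive regularly varying function of index $1/\alpha$ with $a(b(t))\sim b(a(t))\sim t$ (Theorem 1.5.12 in \cite{BGT}).

The arrow $\Rightarrow$ denotes convergence in law in the compact space $[-\infty,\infty]$ as $t\to\infty$; for an a.s.\ finite limit this is the usual notion. As in Slutsky's theorem, it is unaffected by adding a term which tends to $0$ in probability, or by multiplying by a factor which tends to $1$ in probability. We agree that $0^{-\alpha}=\infty$, $\infty^{-\alpha}=0$ and $\e^{-\infty}=0$. Here is the classical inversion argument in this setting.

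\begin{lemma}\label{L:inv}
For any random variable $\sigma$ in $[0,\infty]$, we have $A(t)/b(t)\Rightarrow\sigma$ if and only if $T(t)/a(t)\Rightarrow\sigma^{-\alpha}$.
\end{lemma}

\begin{proof}
Suppose that $A(t)/b(t)\Rightarrow\sigma$. Fix $y\in(0,\infty)$ and put $r=ya(t)$, so that $t/b(r)\to y^{-1/\alpha}$. For all but countably many $y$,
$$\pr\left(\frac{T(t)}{a(t)}\leq y\right)=\pr\left(\frac{A(r)}{b(r)}\geq\frac t{b(r)}\right)\longrightarrow\pr(\sigma\geq y^{-1/\alpha})=\pr(\sigma^{-\alpha}\leq y).$$
For the converse, exchange $(A,b,1/\alpha,\sigma)$ and $(T,a,\alpha,\sigma^{-\alpha})$.
\end{proof}

We come to Bertoin's theorem. A limit in law is called non-degenerate if it is real-valued and not a.s.\ constant.

\begin{theo}[Bertoin \cite{Ber}]\label{T:DK}
Fix a Borel function $f\in L^1(\nu)$ with $\langle\nu,f\rangle\neq0$. Then (i) and (ii) below are equivalent.
\begin{enumerate}
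\item[(i)] As $t\to\infty$, $\xi_t/b(t)$ has a non-degenerate limit in law.
\item[(ii)] As $t\to\infty$, $a(t)^{-1}\int_0^tf(\tilde U(s))\dd s$ has a non-degenerate limit in law.
\end{enumerate}
When they hold, the limit $\sigma$ in (i) is positive and $\alpha$-stable: for some $c\in(0,\infty)$,
\begin{equation}\label{e:stable}
\E(\exp(-\lambda\sigma))=\exp(-c\lambda^\alpha),\qquad\lambda>0.
\end{equation}
The limit in (ii) is then distributed as $\langle\nu,f\rangle\sigma^{-\alpha}$, and $c\sigma^{-\alpha}$ has the Mittag-Leffler law of parameter $\alpha$.
\end{theo}

\begin{rem}
The function $f$ may change sign. As (i) does not involve $f$, assertion (ii) holds for all admissible $f$ as soon as it holds for one.
\end{rem}

\begin{proof}
Write $S(t)\coloneqq\langle\nu,f\rangle^{-1}\int_0^tf(\tilde U(s))\dd s$. For any random variable $\sigma$ in $[0,\infty]$, Lemmas \ref{L:two}(i), \ref{L:inv} and \ref{L:two}(ii) give in turn
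\begin{equation}\label{e:chain}
\frac{\xi_t}{b(t)}\Rightarrow\sigma
\quad\text{iff}\quad\frac{A(t)}{b(t)}\Rightarrow\sigma
\quad\text{iff}\quad\frac{T(t)}{a(t)}\Rightarrow\sigma^{-\alpha}
\quad\text{iff}\quad\frac{S(t)}{a(t)}\Rightarrow\sigma^{-\alpha}.
\end{equation}
Almost surely, $\xi_t$ and $S(t)$ are positive for large $t$, so any limit in law of $\xi_t/b(t)$ or of $S(t)/a(t)$ is nonnegative. Thus each of (i) and (ii) implies that all four convergences hold for some non-constant $\sigma$ in $[0,\infty]$. It is enough to show that such a $\sigma$ satisfies \eqref{e:stable}. Indeed, letting $\lambda\to0$ and $\lambda\to\infty$ then gives $0<\sigma<\infty$ a.s., so the two ends of \eqref{e:chain} yield both (i) and (ii), with the stated limits.

For every integer $n\geq1$, $\xi_{nt}$ is a sum of $n$ independent copies of $\xi_t$, and $b(nt)/b(t)\to n^{1/\alpha}$. Since addition is continuous on $(-\infty,\infty]^n$, it follows that $n^{1/\alpha}\sigma$ is distributed as a sum of $n$ independent copies of $\sigma$. The continuous function $g(u)\coloneqq\E(\exp(-u^{1/\alpha}\sigma))$, $u>0$, therefore satisfies
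$$g(nu)=g(u)^n.$$
Hence $g(u)=g(1)^u$ for rational $u>0$, and then for all $u>0$. The values $g(1)=0$ and $g(1)=1$ would force $\sigma=\infty$ a.s.\ and $\sigma=0$ a.s.\ respectively. So $g(1)=\e^{-c}$ with $0<c<\infty$, which is \eqref{e:stable}.

Finally, for every integer $k\geq1$,
$$\E\big((c\sigma^{-\alpha})^k\big)=\frac{c^k}{\Gamma(k\alpha)}\int_0^\infty\lambda^{k\alpha-1}\exp(-c\lambda^\alpha)\dd\lambda=\frac{k!}{\Gamma(1+k\alpha)},$$
and these moments define the Mittag-Leffler law.
\end{proof}

\section{On the starting point}

A closing comment in \cite{Ber} asserts, without a separate proof, that $\tilde U$ can be replaced by $U^x$ for any $x>0$. Since $f$ is merely measurable, conditioning on $\hat I$ in Lemma \ref{L:lln} only reaches almost every starting point. The next lemma gives access to all of them. For $v>0$, set
$$V^v(t)\coloneqq\exp(-\xi_t)\big(v+I(t)\big),\qquad t\geq0.$$
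The proof conditions on everything except the time of one jump. This is a simple case of the stratification method, which Bertoin, Lindner and Maller \cite{BLM} used to obtain densities for integrals of L\'evy processes. For convergence in total variation under moment assumptions, see Kevei \cite{Kevei}.

\begin{lemma}\label{L:tv}
For every $v>0$, the law of $V^v(t)$ converges to $\mu$ in total variation as $t\to\infty$.
\end{lemma}

\begin{proof}
Shifting the increments of $\xi$ from $[0,t]$ to $[-t,0]$ shows that $V^v(t)$ has the law of
$$Y_t\coloneqq v\exp(\hat\xi_t)+\int_0^t\exp(\hat\xi_s)\dd s,$$
and $Y_t\to\hat I$ a.s. A L\'evy process with bounded jumps is integrable, so $\hat\xi$ has jumps of absolute size greater than $1$. Let $\theta_1<\theta_2$ be the times of the first two, and let $J$ be the size of the first. Put $\eta_s\coloneqq\hat\xi_s-J\mathbf 1_{\{s\geq\theta_1\}}$, and let $\mathcal G$ be the sigma-field generated by $\eta$ and $J$. Then $\theta_2$ is $\mathcal G$-measurable and, by the L\'evy-It\^o decomposition, $\theta_1$ is uniform on $(0,\theta_2)$ given $\mathcal G$. Conditionally on $\mathcal G$, the variable
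$$W\coloneqq\int_0^{\theta_2}\exp(\hat\xi_s)\dd s=\e^J\int_0^{\theta_2}\exp(\eta_s)\dd s+(1-\e^J)\int_0^{\theta_1}\exp(\eta_s)\dd s$$
is a bi-Lipschitz function of $\theta_1$, so it has a conditional density $p$. On $\{\theta_2\leq t\}$, both $Y_t-W$ and $\hat I-W$ are $\mathcal G$-measurable, so the conditional densities of $Y_t$ and $\hat I$ are translates of $p$. Thus, for every Borel set $B$,
$$|\pr(Y_t\in B)-\mu(B)|\leq\pr(\theta_2>t)+\E\left(\int_\R|p(y+Y_t-\hat I)-p(y)|\dd y\right).$$
The inner integral is at most $2$, and tends to $0$ a.s.\ because translations are continuous in $L^1(\R)$. Dominated convergence completes the proof.
\end{proof}

\begin{cor}
Let $x>0$ and let $f$ be as in Theorem \ref{T:DK}. Suppose that a.s.\ $\int_0^t|f(U^x(s))|\dd s<\infty$ for all $t$, as is the case whenever $f$ is locally bounded on $(0,\infty)$. Then Theorem \ref{T:DK} holds with $U^x$ in place of $\tilde U$.
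\end{cor}

\begin{proof}
Replace $\hat I$ by $v=1/x$ in Section 3, so that $\tilde V$ becomes $V^v$ and $\tilde U$ becomes $U^x$. Sections 3 and 4 used only two probabilistic facts about $\tilde V$: the tightness of $\ln\tilde V(t)$ as $t\to\infty$, and the limit in Lemma \ref{L:lln} for $h(w)=f(1/w)/w$. The first holds for $V^v$ by Lemma \ref{L:tv}.

For the second, let $\Lambda$ be the set of c\`adl\`ag paths $\omega:[0,\infty)\to(0,\infty)$ such that, for some integer $n$, $h\circ\omega$ is locally integrable on $[n,\infty)$ and $t^{-1}\int_n^th(\omega(s))\dd s\to\langle\mu,h\rangle$. Put $u(w)\coloneqq\pr(V^w\in\Lambda)$. Since $\hat I$ is independent of $(\xi_t)_{t\geq0}$, Lemma \ref{L:lln} gives $\langle\mu,u\rangle=1$. The set $\Lambda$ is invariant under time shifts, and $V^v(t+\cdot)$ is built from the initial value $V^v(t)$ and the increments of $\xi$ after $t$ just as $V^v$ is built from $v$ and $\xi$. Hence, by Lemma \ref{L:tv},
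$$u(v)=\E\big(u(V^v(t))\big)\longrightarrow\langle\mu,u\rangle=1.$$
So $V^v\in\Lambda$ a.s., and by \eqref{e:cv} our hypothesis allows us to take $n=0$.
\end{proof}

\begin{rem}
The hypothesis of the corollary only asks that the occupation integrals exist, and it is not automatic. Let $\xi_t-2t$ be a compound Poisson process with positive jumps of infinite mean. Then $\hat I\leq1/2$, so $\nu$ is carried by $[2,\infty)$. Since $\int y^{-1}\nu(\dd y)=1$, the function $f(y)=1/|y-1|$, with $f(1)=0$, belongs to $L^1(\nu)$. But $U^1(s)=2-\e^{-s}$ until the first jump, so $\int_0^tf(U^1(s))\dd s=\infty$ for every $t>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber}
Jean Bertoin.
\newblock Ergodic aspects of some Ornstein-Uhlenbeck type processes related to L\'evy processes.
\newblock {\em Stochastic Process. Appl.}, 129:1443--1454, 2019.
\newblock Numbering as in arXiv:1706.08421.

\bibitem{BLM}
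Jean Bertoin, Alexander Lindner, and Ross Maller.
\newblock On continuity properties of the law of integrals of L\'evy processes.
\newblock In {\em S\'eminaire de Probabilit\'es XLI}, volume 1934 of {\em Lecture Notes in Math.}, pages 137--159. Springer, Berlin, 2008.

\bibitem{BY1}
Jean Bertoin and Marc Yor.
\newblock The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes.
\newblock {\em Potential Anal.}, 17(4):389--400, 2002.

\bibitem{BY2}
Jean Bertoin and Marc Yor.
\newblock Exponential functionals of L\'evy processes.
\newblock {\em Probab. Surv.}, 2:191--212, 2005.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular variation}.
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem{Brandt}
Andreas Brandt.
\newblock The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary coefficients.
\newblock {\em Adv. in Appl. Probab.}, 18:211--220, 1986.

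\bibitem{CabRiv}
Mar\'{\i}a~Emilia Caballero and V\'{\i}ctor Rivero.
\newblock On the asymptotic behaviour of increasing self-similar Markov processes.
\newblock {\em Electron. J. Probab.}, 14:865--894, 2009.

\bibitem{CPY}
Philippe Carmona, Fr\'ed\'erique Petit, and Marc Yor.
\newblock On the distribution and asymptotic results for exponential functionals of L\'evy processes.
\newblock In {\em Exponential functionals and principal values related to Brownian motion}, pages 73--130. Rev. Mat. Iberoamericana, Madrid, 1997.

\bibitem{DK}
D.~A. Darling and M.~Kac.
\newblock On occupation times for Markoff processes.
\newblock {\em Trans. Amer. Math. Soc.}, 84:444--458, 1957.

\bibitem{Kevei}
P\'eter Kevei.
\newblock Ergodic properties of generalized Ornstein-Uhlenbeck processes.
\newblock {\em Stochastic Process. Appl.}, 128:156--181, 2018.

\bibitem{Kre}
Ulrich Krengel.
\newblock {\em Ergodic theorems}.
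\newblock Walter de Gruyter, Berlin, 1985.

\bibitem{La}
John Lamperti.
\newblock Semi-stable Markov processes. I.
\newblock {\em Z. Wahrscheinlichkeitstheorie und Verw. Gebiete}, 22:205--225, 1972.

\bibitem{LinMa}
Alexander Lindner and Ross Maller.
\newblock L\'evy integrals and the stationarity of generalised Ornstein-Uhlenbeck processes.
\newblock {\em Stochastic Process. Appl.}, 115(10):1701--1722, 2005.

\bibitem{Patie}
Pierre Patie.
\newblock $q$-invariant functions for some generalizations of the Ornstein-Uhlenbeck semigroup.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 4:31--43, 2008.

\bibitem{Toto}
Haruo Totoki.
\newblock Time changes of flows.
\newblock {\em Mem. Fac. Sci. Kyushu Univ. Ser. A}, 20:27--55, 1966.

\end{thebibliography}
\end{document}
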